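\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notat}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Nonexistence for mean field equations with resonant mass on closed surfaces and planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
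\maketitle

\begin{abstract}
We study the equation $-\Delta u=\rho\,(he^u/\int he^u-1)$ on a closed surface, which is known to be solvable for every smooth $h>0$ when $\rho\notin 8\pi\N$.
We prove that this restriction is necessary on every surface: for each $M$, there is an open set of positive weights with no solution at any of the masses $8\pi,\dots,8\pi M$.
The same masses are missed by the Dirichlet problem with $h\equiv1$ in a suitable planar domain of any given conformal type.
\end{abstract}

\section{Introduction}

This paper is concerned with the solvability of
\begin{equation}\label{P}\tag{$P_\rho$}
-\Delta u=\rho\left(\frac{he^u}{\int_\Sigma he^u\,dV}-1\right)\quad\text{on }\Sigma,
\end{equation}
where $(\Sigma,g)$ is a closed, connected, oriented surface of area one, $h\in C^2(\Sigma)$ is positive and $\rho>0$. We also treat
\begin{equation}\label{D}\tag{$D_\rho$}
\begin{cases}
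-\Delta u=\lambda e^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\\
\lambda>0,\qquad \lambda\int_\Omega e^u\,dx=\rho,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a smooth bounded domain, the mass $\rho$ is prescribed and $\lambda$ is an unknown. Solutions are classical; by the Moser--Trudinger inequality, this includes all $H^1$ solutions.

\smallskip

Both problems describe equilibria of a large system of point vortices at negative temperature \cite{CLMP}. Problem \eqref{P} also arises in the prescription of the Gaussian curvature \cite{KW} and in Chern--Simons theory \cite{ST}. Its solutions are the critical points of
\[
J_\rho(u)=\frac12\int_\Sigma|\nabla u|^2\,dV+\rho\int_\Sigma u\,dV-\rho\log\int_\Sigma he^u\,dV .
\]

For $\rho<8\pi$ this functional has a minimizer. For $\rho>8\pi$ it is unbounded from below, and min-max arguments combined with Struwe's monotonicity trick give solutions for almost every mass, starting with \cite{ST,DJLW2}. The remaining masses are reached by blow-up analysis: by \cite{BM,LS,Li}, compactness can be lost only when $\rho$ approaches one of the \emph{resonant} values $8\pi m$, $m\in\N=\{1,2,\dots\}$. Chen and Lin \cite{CL2} computed the degree away from these values. They obtained a solution for every non-resonant mass on surfaces of positive genus and in multiply connected domains. Djadli \cite{Dj} then proved that \eqref{P} is solvable on every closed surface, for every smooth $h>0$ and every $\rho\notin8\pi\N$.

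At resonance, the known existence results need further hypotheses. Let $K$ be the Gaussian curvature. If $h$ is smooth and
\begin{equation}\label{H}\tag{$H_m$}
\Delta\log h-2K+8\pi m>0\quad\text{on }\Sigma,
\end{equation}
then \eqref{P} has a solution for $\rho=8\pi m$. For $m=1$ this is due to Ding, Jost, Li and Wang \cite{DJLW1}. In general it follows from \cite{Dj} and \cite[Theorem 1.1]{CL1}, which under \eqref{H} excludes blow-up as $\rho\nearrow8\pi m$. Other sufficient conditions come from the theory of critical points at infinity; see \cite{ABL} and, for surfaces with boundary, \cite{AHWZ}.

These results leave open whether any hypothesis is needed when the topology is nontrivial. The classical obstructions concern the sphere with $\rho=8\pi$ \cite{KW} and star-shaped domains \cite{CLMP}, and rest on a conformal dilation. Lin and Wang \cite{LW} and Z.~Chen and Lin \cite{ChL} proved nonexistence at resonant masses on rectangular tori, but for equations with singular sources, where the weight vanishes at some points. Bartolucci and Lin \cite{BL}, extending \cite{CCL}, characterized the solvability of \eqref{D} at $\rho=8\pi$ and found multiply connected domains without solutions. Their proof uses a uniqueness theorem that is specific to $\rho\le8\pi$. We know of no earlier example of nonexistence with a smooth positive weight on a surface of positive genus, and of none with $m\ge2$ on a closed surface or a multiply connected domain.

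\smallskip

Here we settle the question: existence fails at every resonant mass, whatever the topology and the conformal structure. To state the results, we give a name to the masses that are missed.

\begin{definition}
The \emph{exceptional set} $\cE(g,h)$ is the set of $\rho>0$ for which \eqref{P} has no solution. The set $\cE(\Omega)$ is defined in the same way for \eqref{D}.
\end{definition}

On a fixed surface we have the following result.

\begin{theorem}\label{T1}
For every $(\Sigma,g)$ and every $M\in\N$ there is a nonempty open set $\mathcal U\subset C^2(\Sigma)$ of positive functions such that
\[
\{8\pi,16\pi,\dots,8\pi M\}\subset\cE(g,h)\qquad\forall h\in\mathcal U .
\]
Consequently, \eqref{P} is solvable for every smooth $h>0$ if and only if $\rho\notin8\pi\N$.
\end{theorem}

Our weights have one high, narrow peak and satisfy the inequality in \eqref{H} away from it. A solution would consist of bubbles of mass close to $8\pi$ away from the peak, together with a mass close to $0$ or to $8\pi$ at the peak. We show that the total mass is then slightly above a resonant value in the first case, and slightly below one in the second. The concentration of a solution may be arbitrarily strong compared with that of the weight. Hence the expansions of \cite{CL1}, in which $h$ is fixed, do not apply, and we use a Pohozaev identity centered at a point that depends on the solution.

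By the results recalled above, $\cE(g,h)$ is a finite subset of $8\pi\N$ for each smooth $h>0$, since \eqref{H} holds for large $m$. So a single weight cannot serve for all $M$. If the metric may vary in its conformal class, we can determine the exceptional set exactly.

\begin{theorem}\label{T2}
For every $(\Sigma,g)$ and every $M\in\N$ there are a metric $\tilde g$ of area one, conformal to $g$, and a smooth $h>0$ such that $\cE(\tilde g,h)=\{8\pi,16\pi,\dots,8\pi M\}$.
\end{theorem}

In \eqref{D} there is no weight to choose, and the shape of the domain takes its place. Let $\DD\subset\C$ be the unit disc. By the Riemann mapping theorem, every smooth bounded domain is conformally equivalent to one of the form
\begin{equation}\label{holes}
\Omega=\DD\setminus(\omega_1\cup\dots\cup\omega_k),
\end{equation}
where the $\omega_j\subset\DD$ are disjoint, smooth, closed Jordan domains. We push the holes towards the boundary point $1$ by the automorphisms
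\[
T_\e(z)=\frac{z+1-\e}{1+(1-\e)z},\qquad 0<\e<1 .
\]

\begin{theorem}\label{T3}
Let $\Omega$ be as in \eqref{holes} and let $M\in\N$. There is $\e_0>0$ such that
\[
\{8\pi,16\pi,\dots,8\pi M\}\subset\cE(T_\e(\Omega))\qquad\forall\e\in(0,\e_0).
\]
\end{theorem}

The proof uses Liouville's formula, as in \cite{NS}, to express the mass modulo $8\pi$ as the signed area enclosed by a curve on the sphere. We then show that, after a rescaling if necessary, this curve converges to a circle.

\begin{remark}
If $k\ge1$, Theorem \ref{T3} and \cite{CL2} show that $8\pi,\dots,8\pi M$ are the only masses below $8\pi(M+1)$ that are missed. The simplest examples are eccentric circular annuli.
\end{remark}

\begin{remark}
The idea of obtaining nonexistence by confining part of the data near one point appears in the work of Malchiodi and Mayer \cite{MM} on prescribed scalar curvature. For that problem, see also the recent counterexamples in \cite{LWZ}, which use a local Pohozaev identity.
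\end{remark}

\begin{remark}
We do not characterize the individual weights or domains for which a resonant problem is solvable. We also do not know whether $\cE(\Omega)$ can be infinite for a multiply connected $\Omega$.
\end{remark}

\medskip

In Section \ref{S2} we define the weights and collect the local tools. Section \ref{S3} estimates the mass that lies away from the peak. In Section \ref{S4} we study the peak and prove Theorems \ref{T1} and \ref{T2}. Section \ref{S5} contains the proof of Theorem \ref{T3}.

\section{Notations, peaked weights and local tools}\label{S2}

{\bf Notations}:
{\small
\begin{itemize}
\item $B_r(a)$ is the open Euclidean disc with center $a$ and radius $r$, and $B_r=B_r(0)$.
\item All charts of $\Sigma$ are isothermal, with $g=e^{2w}|dx|^2$. In a chart, $\nabla$ and $\Delta_0$ are the Euclidean operators, so that $\Delta_0=e^{2w}\Delta$ and $\Delta_0w=-Ke^{2w}$.
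\item $G$ is the Green function of $\Sigma$, with $-\Delta G(\cdot,y)=\delta_y-1$ and zero mean. It is bounded from below, and $G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth in every chart.
\item $\chi\le2$ is the Euler characteristic of $\Sigma$. The $C^2$ norm is normalized so that $|\Delta\varphi|\le2\|\varphi\|_{C^2}$.
\item $C$ stands for positive constants, not always the same, that do not depend on the index $n$ of a sequence. We pass to subsequences without changing the index.
\end{itemize}
}

Fix $q\in\Sigma$ and a chart centered at $q$ whose range contains $\overline B_2$. Let $\vartheta\in C_c^\infty(B_2)$ be equal to $1$ in $B_1$. For $0<\e<1$ we set
\[
\Gamma_\e=4\pi G(\cdot,q)-\vartheta\log\left(1+\frac{\e^2}{|x|^2}\right).
\]
This function is smooth on $\Sigma$, because
\begin{equation}\label{Gloc}
\Gamma_\e=-\log(\e^2+|x|^2)+\gamma\quad\text{in }B_1,
\end{equation}
where $\gamma$ is smooth, independent of $\e$, and $\Delta\gamma=4\pi$. As $\e\to0$, we have $\Gamma_\e\to4\pi G(\cdot,q)$ in $C^2_{\rm loc}(\Sigma\setminus\{q\})$. Since $\log(\e^2+|x|^2)$ is subharmonic,
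\begin{equation}\label{Glap}
\Delta\Gamma_\e\le4\pi+C\e^2\ \text{ on }\Sigma,\qquad
\Delta\Gamma_\e\to4\pi\ \text{ locally uniformly in }\Sigma\setminus\{q\}.
\end{equation}
By the Gauss--Bonnet theorem there is a smooth $\psi$ with $\Delta\psi=2K-4\pi\chi$. Our weights are
\begin{equation}\label{weights}
h=\exp(\psi+\beta\Gamma_\e+\varphi),\qquad\|\varphi\|_{C^2}\le1,
\end{equation}
and they satisfy
\begin{equation}\label{theta}
\Delta\log h-2K+8\pi m=\beta\Delta\Gamma_\e+\Delta\varphi+8\pi m-4\pi\chi .
\end{equation}
Theorems \ref{T1} and \ref{T2} will follow from the next statement, which is proved in Sections \ref{S3} and \ref{S4}.

\begin{proposition}\label{main}
Let $\beta>1$ and $m\in\N$. There is $\e_0>0$ such that \eqref{P} has no solution for $\rho=8\pi m$, if $h$ is as in \eqref{weights} with $\e<\e_0$.
\end{proposition}

We quote two known results. The first combines \cite[Theorem 3]{BM} and \cite[Theorem 0.3]{Li}; see also \cite{LS}.

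\begin{theorem}\label{blow}
Let $D\subset\R^2$ be a disc. Assume that $V_n$ converges uniformly on $\overline D$ to a positive function, that $|\nabla V_n|\le C$, and that $\xi_n\in C^2(\overline D)$ satisfies
\[
-\Delta_0\xi_n=V_ne^{\xi_n},\qquad\int_De^{\xi_n}\,dx\le C .
\]
\begin{itemize}
\item[(i)] Along a subsequence, there is a finite set $S\subset D$ such that $\xi_n$ is locally bounded from above in $D\setminus S$, and $\sup_U\xi_n\to\infty$ for every neighborhood $U$ of a point of $S$. If $S\ne\emptyset$, then $\xi_n\to-\infty$ locally uniformly in $D\setminus S$.
\item[(ii)] Suppose that $S$ consists of the center of $D$, that $\xi_n\to-\infty$ locally uniformly in $\overline D\setminus S$, and that the oscillation of $\xi_n$ on $\partial D$ is bounded. Let $x_n$ be a maximum point of $\xi_n$ and $\delta_n=e^{-\xi_n(x_n)}$. Then
\[
\int_DV_ne^{\xi_n}\,dx\to8\pi,\qquad
\left|\xi_n(x)-\log\frac{\delta_n}{(\delta_n+|x-x_n|^2)^2}\right|\le C\quad\text{in }\overline D .
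\]
\end{itemize}
\end{theorem}

The second is Bol's isoperimetric inequality; see \cite{Ba,Su}.

\begin{theorem}\label{bol}
Let $D$ be a disc, and let $p\in C^2(\overline D)$ be positive with $-\Delta_0\log p\le p$. If $\sigma=\int_Dp\,dx$, then
\[
\sigma(8\pi-\sigma)\le2\left(\int_{\partial D}\sqrt p\,ds\right)^2 .
\]
\end{theorem}

Finally, we need the Pohozaev identity in integral form.

\begin{lemma}\label{poho}
Let $D$ be a disc with outer normal $\nu$, and let $p\in C^1(\overline D)$ be positive. Set
\[
\sigma=\int_Dp\,dx,\qquad N(x)=-\frac1{2\pi}\int_D\log|x-y|\,p(y)\,dy .
\]
Then, for every $a\in\R^2$,
\[
\frac{\sigma(8\pi-\sigma)}{4\pi}=\int_{\partial D}(x-a)\cdot\nu\,p\,ds-\int_D(x-a)\cdot\nabla(\log p-N)\,p\,dx .
\]
\end{lemma}

\begin{proof}
By the divergence theorem, the boundary integral equals $2\sigma+\int_D(x-a)\cdot\nabla(\log p)\,p\,dx$. Symmetrizing in $x$ and $y$, we also have
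\[
\int_D(x-a)\cdot\nabla N\,p\,dx=-\frac1{2\pi}\int_D\int_D\frac{(x-a)\cdot(x-y)}{|x-y|^2}\,p(x)p(y)\,dx\,dy=-\frac{\sigma^2}{4\pi}.
\]
The two formulas give the identity.
\end{proof}

\section{Analysis of the mass away from the peak}\label{S3}

We argue by contradiction, in the following setting.

\begin{notat}\label{nota}
Let $\beta>1$ and $\rho=8\pi m$. Suppose that \eqref{P} is solvable for a sequence of weights $h_n$ as in \eqref{weights}, with $\e=\e_n\to0$ and $\varphi=\varphi_n$. We may assume that $\varphi_n$ converges in $C^1$. Adding constants to the solutions, we obtain functions $v_n$ such that
\[
-\Delta v_n=h_ne^{v_n}-\rho,\qquad\mu_n:=h_ne^{v_n}dV,\qquad\mu_n(\Sigma)=8\pi m .
\]
We define $t_n>0$ by $\log t_n=\int_\Sigma v_n\,dV$. In a chart, $p_n=e^{2w}h_ne^{v_n}$ is the Lebesgue density of $\mu_n$.
\end{notat}

Green's formula reads
\begin{equation}\label{green}
v_n(x)=\log t_n+\int_\Sigma G(x,y)\,d\mu_n(y).
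\end{equation}
Hence $v_n\ge\log t_n-C$. By \eqref{Gloc}, in the chart at $q$,
\begin{equation}\label{low}
p_n\ge C^{-1}t_n\e_n^{-2\beta}\quad\text{in }B_{3\e_n}.
\end{equation}
Integrating, we get $t_n\le C\e_n^{2\beta-2}$, so $t_n\to0$.

\begin{lemma}\label{limit}
There is a finite, possibly empty, set $S\subset\Sigma\setminus\{q\}$ with the following properties.
\begin{itemize}
\item[(a)] On every compact set $A\subset\Sigma\setminus(S\cup\{q\})$ we have $h_ne^{v_n}\le C_At_n$.
\item[(b)] If $D$ is a small coordinate disc centered at a point of $S$, then $\mu_n(D)\to8\pi$, and there are $x_n\in D$ such that
\[
\int_D|x-x_n|^2\,d\mu_n\le Ct_n|\log t_n| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In a coordinate disc whose closure does not contain $q$, choose a smooth $\zeta$ with $\Delta_0\zeta=\rho e^{2w}$. Then Theorem \ref{blow} applies to $\xi_n=v_n-\zeta$ and $V_n=h_ne^{2w+\zeta}$. A diagonal argument gives a blow-up set $S$ that is locally finite in $\Sigma\setminus\{q\}$, outside which $h_ne^{v_n}$ is locally bounded. By \eqref{green}, $v_n-\log t_n$ is then locally bounded in $\Sigma\setminus(S\cup\{q\})$. This proves (a).

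It also shows that part (ii) of Theorem \ref{blow} applies around each point of $S$. So each such point carries mass $8\pi$, and $S$ is finite. Evaluating the estimate of (ii) on $\partial D$, we find $C^{-1}t_n\le\delta_n\le Ct_n$. Therefore
\[
p_n(x)\le\frac{Ct_n}{(t_n+|x-x_n|^2)^2}\quad\text{in }D,
\]
and (b) follows by integration.
\end{proof}

To use Lemma \ref{poho}, we isolate the logarithmic potential of the nearby mass. Take a chart centered at a point of $S\cup\{q\}$. Fix $r_1\le1/2$ so that $\overline B_{2r_1}$ lies in the chart and contains no other point of $S\cup\{q\}$.

\begin{lemma}\label{split}
Let $0<r\le r_1/2$ and $N_n(x)=-\frac1{2\pi}\int_{B_r}\log|x-y|\,d\mu_n(y)$. Then
\[
\log p_n-N_n=\log t_n+\log h_n+H_n+R_n\quad\text{in }B_r,
\]
where $\|H_n\|_{C^2(B_r)}$ is bounded independently of $n$ and $r$, and $|\nabla R_n|\le C_rt_n$.
\end{lemma}

\begin{proof}
By \eqref{green}, the decomposition holds with
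\begin{align*}
H_n(x)&=2w(x)+\int_{B_{r_1}}\Big(G(x,y)+\frac1{2\pi}\log|x-y|\Big)d\mu_n(y)+\int_{\Sigma\setminus B_{r_1}}G(x,y)\,d\mu_n(y),\\
R_n(x)&=-\frac1{2\pi}\int_{B_{r_1}\setminus B_r}\log|x-y|\,d\mu_n(y).
\end{align*}
The kernels in $H_n$ are smooth for $|x|\le r_1/2$. The bound on $\nabla R_n$ follows from Lemma \ref{limit}(a).
\end{proof}

The two error terms in the next estimate have different orders, and the absence of a logarithm in the lower bound will be essential.

\begin{proposition}\label{outer}
Let $\ell$ be the cardinality of $S$. In the chart at $q$, fix $0<r\le r_1/2$. Then, for large $n$,
\[
8\pi\ell-Ct_n\le\mu_n(\Sigma\setminus B_r)\le8\pi\ell+Ct_n|\log t_n| .
\]
\end{proposition}

\begin{proof}
Let $D$ be a small coordinate disc centered at a point of $S$, and let $\sigma_n=\mu_n(D)$. In view of Lemma \ref{limit}(a), it is enough to show that
\begin{equation}\label{one}
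-Ct_n\le\sigma_n-8\pi\le Ct_n|\log t_n| .
\end{equation}
By \eqref{Glap} and \eqref{theta}, in $D$ we have
\[
\Theta_n:=\Delta\log h_n-2K+8\pi m\ge4\pi\beta-2-o(1)>0 .
\]
Thus $-\Delta_0\log p_n=p_n-e^{2w}\Theta_n\le p_n$. Since $p_n\le Ct_n$ on $\partial D$, Theorem \ref{bol} gives $\sigma_n(8\pi-\sigma_n)\le Ct_n$. As $\sigma_n\to8\pi$, the first inequality in \eqref{one} follows.

For the second, let $b_n=\sigma_n^{-1}\int_Dx\,d\mu_n\in D$ and $\Phi_n=\log h_n+H_n$. The functions $\Phi_n$ are bounded in $C^2(D)$, and $\int_D(x-b_n)\,d\mu_n=0$. Hence
\begin{align*}
\left|\int_D(x-b_n)\cdot\nabla\Phi_n\,d\mu_n\right|
&=\left|\int_D(x-b_n)\cdot\big(\nabla\Phi_n(x)-\nabla\Phi_n(b_n)\big)\,d\mu_n\right|\\
&\le C\int_D|x-b_n|^2\,d\mu_n\le C\int_D|x-x_n|^2\,d\mu_n\le Ct_n|\log t_n| .
\end{align*}
Now apply Lemma \ref{poho} with $a=b_n$. The boundary term and the term containing $R_n$ are $O(t_n)$, so $|\sigma_n(8\pi-\sigma_n)|\le Ct_n|\log t_n|$. This completes the proof of \eqref{one}.
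\end{proof}

\section{Blow-up at the peak and proofs of Theorems \ref{T1} and \ref{T2}}\label{S4}

We keep Notation \ref{nota} and work in the chart at $q$. The first lemma shows that the mass at the peak stays below $8\pi$, up to an error $O(t_n)$, by an amount that controls its second moment.

\begin{lemma}\label{inner}
There are $r\in(0,r_1/2]$ and points $a_n$ with $|a_n|\le C\e_n^2$ such that, for large $n$, the quantities
\[
\sigma_n=\mu_n(B_r),\qquad Q_n=\int_{B_r}\min\left\{\frac{|x-a_n|^2}{\e_n^2},1\right\}d\mu_n
\]
satisfy
\begin{equation}\label{deficit}
\frac{\sigma_n(8\pi-\sigma_n)}{4\pi}\ge\frac{Q_n}5-Ct_n .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Gloc} and Lemma \ref{split},
\[
\Phi_n:=\log h_n+H_n=-\beta\log(\e_n^2+|x|^2)+\widetilde H_n,\qquad|\nabla\widetilde H_n|+|D^2\widetilde H_n|\le C_0,
\]
where $C_0$ does not depend on $r$. Fix $r$ so that $C_0r\le1/10$.

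In $B_{\e_n/2}$, the largest eigenvalue of the Hessian of $-\beta\log(\e_n^2+|x|^2)$ is
\[
-2\beta\,\frac{\e_n^2-|x|^2}{(\e_n^2+|x|^2)^2}\le-\frac{24}{25\,\e_n^2}.
\]
So, for large $n$, we have $D^2\Phi_n\le-\frac1{2\e_n^2}I$ in this disc. Moreover, the radial derivative of $\Phi_n$ is negative on its boundary. Hence $\Phi_n$ has a critical point $a_n\in B_{\e_n/2}$, and the equation $\nabla\Phi_n(a_n)=0$ gives $|a_n|\le C_0\e_n^2$. By concavity,
\[
-(x-a_n)\cdot\nabla\Phi_n(x)\ge\frac{|x-a_n|^2}{2\e_n^2}\quad\text{for }|x|\le\e_n/2 .
\]
For $\e_n/2\le|x|\le r$ and large $n$,
\[
-(x-a_n)\cdot\nabla\Phi_n(x)\ge\frac{2\beta|x|^2}{\e_n^2+|x|^2}-\frac{2\beta|a_n|}{|x|}-C_0(r+|a_n|)\ge\frac25-\frac1{10}-o(1)\ge\frac15 .
\]
We apply Lemma \ref{poho} in $B_r$ with $a=a_n$. The boundary term is nonnegative and the term containing $R_n$ is $O(t_n)$, which gives \eqref{deficit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
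If the proposition fails, we are in the setting of Notation \ref{nota}. Let $r$, $a_n$, $\sigma_n$ and $Q_n$ be as in Lemma \ref{inner}. Since $\mu_n(\Sigma)=8\pi m$, Proposition \ref{outer} becomes
\begin{equation}\label{balance}
8\pi(m-\ell)-Ct_n|\log t_n|\le\sigma_n\le8\pi(m-\ell)+Ct_n .
\end{equation}
By \eqref{deficit}, $\limsup_n\sigma_n\le8\pi$. Therefore $\ell=m$ or $\ell=m-1$. Integrating \eqref{low} over $\{\e_n\le|x-a_n|\le2\e_n\}$, we also get
\begin{equation}\label{Qlow}
\sigma_n\ge Q_n\ge C^{-1}t_n\e_n^{2-2\beta}.
\end{equation}

\noindent\textbf{Step 1.} \emph{The case $\ell=m$ does not occur.}

\smallskip

In this case \eqref{balance} gives $\sigma_n\le Ct_n$. This contradicts \eqref{Qlow}, because $\beta>1$.

\medskip

\noindent\textbf{Step 2.} \emph{Let $s_n=t_n^{1/4}$. For large $n$ we have $t_n^{1/8}\le\e_n$ and}
\begin{equation}\label{conc}
\mu_n(B_{s_n}(a_n))\ge8\pi-t_n^{1/3}.
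\end{equation}

Now $\ell=m-1$, so $\sigma_n\ge8\pi-Ct_n|\log t_n|$. Then \eqref{deficit} yields
\begin{equation}\label{Qup}
Q_n\le Ct_n|\log t_n| .
\end{equation}
Comparing with \eqref{Qlow}, we find $|\log t_n|\ge C^{-1}\e_n^{2-2\beta}$. Hence $t_n$ tends to zero faster than any power of $\e_n$, which proves the first assertion. Outside $B_{s_n}(a_n)$, the integrand in $Q_n$ is at least $s_n^2$. So
\[
\mu_n(B_r\setminus B_{s_n}(a_n))\le Q_n/s_n^2\le Ct_n^{1/2}|\log t_n|,
\]
and \eqref{conc} follows.

\medskip

\noindent\textbf{Step 3.} \emph{The tail of the concentrated mass contradicts \eqref{Qup}.}

\smallskip

Let $A_n=\{t_n^{1/4}\le|x-a_n|\le t_n^{1/8}\}$. For $x\in A_n$ and $y\in B_{s_n}(a_n)$ we have $|x-y|\le2|x-a_n|$. By \eqref{green}, \eqref{conc} and the lower bound on $G$,
\[
v_n(x)\ge\log t_n-C+\frac{8\pi-t_n^{1/3}}{2\pi}\log\frac1{2|x-a_n|}\ge\log t_n-4\log|x-a_n|-C .
\]
The last inequality holds because $t_n^{1/3}|\log t_n|$ is bounded. By Step 2, on $A_n$ we have $|x-a_n|\le\e_n$, and so $h_n\ge C^{-1}\e_n^{-2\beta}$. Therefore
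\[
Q_n\ge C^{-1}\e_n^{-2\beta-2}\,t_n\int_{A_n}\frac{dx}{|x-a_n|^2}=\frac{\pi}{4C}\,\e_n^{-2\beta-2}\,t_n|\log t_n| .
\]
Since $\e_n\to0$, this is incompatible with \eqref{Qup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\beta=2$, and fix $\e$ so small that Proposition \ref{main} applies for $m=1,\dots,M$. The weights \eqref{weights} with $\|\varphi\|_{C^2}<1$ form the required open set. It contains smooth functions, so the last assertion follows from \cite{Dj} and from minimization for $\rho<8\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\beta_m=\frac32(M+1-m)$ for $m\ge0$. Fix $\e$ so small that $\Delta\Gamma_\e\le5\pi$ on $\Sigma$, and that Proposition \ref{main} applies to the pairs $(\beta_m,m)$ with $1\le m\le M$. Set
\[
f=1-\frac3{16\pi}\Delta\Gamma_\e>0,\qquad\tilde g=fg,\qquad h=f^{-1}e^{\psi+\beta_0\Gamma_\e}.
\]
The metric $\tilde g$ has area one. Written in terms of $g$, problem \eqref{P} for $(\tilde g,h)$ is
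\[
-\Delta u=\rho\left(\frac{fhe^u}{\int_\Sigma fhe^u\,dV}-f\right).
\]
For $\rho=8\pi m$, the substitution $v=u+\frac{3m}2\Gamma_\e$ turns it into problem \eqref{P} for the metric $g$ and the weight $h_m=e^{\psi+\beta_m\Gamma_\e}$.

If $m\le M$, there is no solution by Proposition \ref{main}. If $m>M$, then $\beta_m\le0$, and \eqref{theta} gives
\[
\Delta\log h_m-2K+8\pi m\ge5\pi\beta_m+8\pi m-8\pi=\frac{15\pi}2(M+1)+\frac{\pi m}2-8\pi>0 .
\]
Thus \eqref{H} holds and a solution exists. Non-resonant masses are never exceptional, by \cite{Dj}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

It suffices to consider a single mass $8\pi m$. Suppose that $\e_n\to0$ and that $(\lambda_n,u_n)$ solves \eqref{D} in $\Omega_n=T_{\e_n}(\Omega)$ with $\rho=8\pi m$. In this section, $\mu_n$ is the measure $\lambda_ne^{u_n}dx$ on $\Omega_n$ and $G_\DD$ is the Dirichlet Green function of $\DD$. By the maximum principle,
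\begin{equation}\label{comp}
0\le u_n(z)\le\int G_\DD(z,y)\,d\mu_n(y)\quad\text{in }\Omega_n .
\end{equation}
So $u_n$ is bounded in $L^1$, and we may assume that $\lambda_n\to\lambda\in[0,\infty)$. Note also that
\begin{equation}\label{shrink}
T_{\e_n}\to1,\qquad T_{\e_n}'\to0\qquad\text{locally uniformly in }\overline\DD\setminus\{-1\}.
\end{equation}

We first describe the solutions away from the point $1$, where the holes accumulate.

\begin{lemma}\label{disc}
Along a subsequence, $u_n\to u$ in $C^1_{\rm loc}(\overline\DD\setminus(S\cup\{1\}))$ for a finite set $S\subset\DD$, and one of the following holds.
\begin{itemize}
\item[(a)] $\lambda>0$, $S=\emptyset$, and $u\in C^2(\overline\DD)$ solves $-\Delta u=\lambda e^u$, with $\sigma:=\lambda\int_\DD e^u\,dx\in(0,8\pi)$.
\item[(b)] $\lambda=0$ and $u=-4\log|\mathcal B|$, where $\mathcal B(z)=\prod_{a\in S}\frac{z-a}{1-\bar az}$. If $S=\emptyset$, then $\mathcal B=1$.
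\end{itemize}
\end{lemma}

\begin{proof}
We begin with the boundary estimate of \cite{FLN}. Let $z_0\in\partial\DD\setminus\{1\}$. There is $\delta>0$ such that, for large $n$ and all unit vectors $e$ close to $z_0$, the cap $\DD\cap\{z\cdot e>1-2\delta\}$ does not meet the holes. The moving plane method \cite{GNN} shows that $u_n$ is decreasing in the direction $e$ in $\DD\cap\{z\cdot e>1-\delta\}$. Hence each $z$ near $z_0$ is the vertex of a sector of fixed area on which $u_n\ge u_n(z)$. By the $L^1$ bound, $u_n$ is uniformly bounded near $z_0$.

In the interior we apply Theorem \ref{blow} to $u_n+\log\lambda_n$. Outside a locally finite set $S\subset\DD$, the function $\lambda_ne^{u_n}$ is locally bounded. Elliptic estimates then give the stated convergence. By part (ii) of that theorem, each point of $S$ carries mass $8\pi$, so $S$ is finite.

Let $\mu$ be the weak limit of $\mu_n$ on $\overline\DD$. Since $u\ge0$ and $-\Delta u=\mu$ in $\DD$, we have $u\ge\int_\DD G_\DD(\cdot,y)\,d\mu(y)$. Passing to the limit in \eqref{comp} in the sense of distributions gives the opposite inequality. So $u$ is the Green potential of $\mu|_\DD$.

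If $\lambda=0$, then $\mu|_\DD=8\pi\sum_{a\in S}\delta_a$, which is (b). If $\lambda>0$, then $u_n+\log\lambda_n$ is bounded from below. Hence $S=\emptyset$ and $\mu|_\DD=\lambda e^udx$. By \cite[Corollary 1]{BM}, the exponential of the Green potential of an $L^1$ function belongs to every $L^s$, $s<\infty$. Thus $u$ is smooth on $\overline\DD$. The Cauchy--Schwarz inequality and the classical Pohozaev identity now give
\[
\frac{\sigma^2}{4\pi}\le\frac12\int_{\partial\DD}(\partial_\nu u)^2\,ds=2\lambda\int_\DD(e^u-1)\,dx<2\sigma,
\]
and (a) follows.
\end{proof}

We will not need to describe the solutions near the holes. It is enough to cut the domain along arcs on which they stay bounded.

\begin{lemma}\label{slits}
There are disjoint smooth arcs, joining the holes of $\Omega_n$ to $\partial\DD$ and converging to the point $1$, whose removal leaves a simply connected domain $\Omega_n'$. Their total length tends to zero, and $u_n\le C$ on them.
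\end{lemma}

\begin{proof}
In the fixed domain $\Omega$, join each $\omega_j$ to $\partial\DD\setminus\{-1\}$ by a smooth strip. We take the strips disjoint and transversal to $\partial\Omega$. Each strip is foliated by arcs $L_s$, $s\in[0,1]$, with $\dist(L_s,L_{s'})\ge c|s-s'|$ for some $c>0$. Given $y\in\DD$, let $L_{s_0}$ be an arc closest to $y$. Then $\dist(y,L_s)\ge c|s-s_0|/2$, so
\[
\int_0^1\log\frac2{\dist(y,L_s)}\,ds\le C\qquad\forall y\in\DD .
\]
Let $\tilde\mu_n$ be the image of $\mu_n$ under $T_{\e_n}^{-1}$. The function $G_\DD$ is invariant under $T_{\e_n}$, and $G_\DD(z,y)\le\frac1{2\pi}\log\frac2{|z-y|}$. By \eqref{comp},
\[
\int_0^1\max_{T_{\e_n}(L_s)}u_n\,ds\le\frac1{2\pi}\int\!\!\int_0^1\log\frac2{\dist(y,L_s)}\,ds\,d\tilde\mu_n(y)\le C .
\]
So in each strip we can choose $s$, depending on $n$, such that $u_n\le C$ on $T_{\e_n}(L_s)$. The other assertions follow from \eqref{shrink}.
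\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We regard $\partial\Omega_n'$ as a positively oriented closed curve, in which each cut is run through twice. By Lemma \ref{slits}, its length is bounded and $0\le u_n\le C$ on it. For small $\delta>0$ and large $n$, it coincides with $\partial\DD$ outside $B_\delta(1)$, and
\begin{equation}\label{short}
\text{its part in $B_\delta(1)$ is an arc of length at most $3\delta$.}
\end{equation}

\noindent\textbf{Step 1.} \emph{The mass modulo $8\pi$ is a boundary integral.}

\smallskip

Give the Riemann sphere the metric $8(1+|\zeta|^2)^{-2}|d\zeta|^2$, of area $8\pi$. Since $\Omega_n'$ is simply connected, Liouville's formula provides a locally univalent meromorphic function $f_n$ on $\Omega_n'$ such that
\begin{equation}\label{liou}
\lambda_ne^{u_n}=\frac{8|f_n'|^2}{(1+|f_n|^2)^2}.
\end{equation}
We are free to compose $f_n$ with a rotation of the sphere. As a map into the sphere, $f_n$ has a Lipschitz extension to the boundary, separately on the two sides of each cut.

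On $\C$, the spherical area form is the differential of
\[
\eta=\frac{4\im(\bar\zeta\,d\zeta)}{1+|\zeta|^2}.
\]
Suppose that $f_n$ is finite on $\partial\Omega_n'$. By Stokes' theorem, $\mu_n(\Omega_n)$ equals $\int_{\partial\Omega_n'}f_n^*\eta$ plus $8\pi$ times the number of poles of $f_n$. Since $\mu_n(\Omega_n)=8\pi m$, we obtain
\begin{equation}\label{quant}
I_n:=\int_{\partial\Omega_n'}f_n^*\eta\in8\pi\Z .
\end{equation}

\noindent\textbf{Step 2.} \emph{Alternative (a) of Lemma \ref{disc} does not occur.}

\smallskip

By \eqref{liou}, the maps $f_n$ are uniformly Lipschitz on compact subsets of $\overline\DD\setminus\{1\}$. They converge there to a map $f$ that satisfies \eqref{liou} with $\lambda e^u$ on the left-hand side, and is therefore Lipschitz on $\overline\DD$. After a fixed rotation, $f$ is finite on $\partial\DD$.

By \eqref{short}, the image under $f_n$ of $\partial\Omega_n'\cap B_\delta(1)$ has spherical length at most $C\delta$. So $f_n$ is uniformly bounded on $\partial\Omega_n'$ for large $n$, and this arc contributes $O(\delta)$ to $I_n$. On the remaining arc, $f_n$ converges uniformly and its tangential derivative converges weakly. Letting $n\to\infty$ and then $\delta\to0$, we get
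\[
I_n\to\int_{\partial\DD}f^*\eta\in\sigma+8\pi\Z .
\]
As $0<\sigma<8\pi$, this contradicts \eqref{quant}.

\medskip

\noindent\textbf{Step 3.} \emph{In alternative (b), the rescaled maps converge to $\alpha z+b$ or to $\alpha/z+b$, with $|\alpha|=1$.}

\smallskip

Normalize $f_n$ by $f_n(-1)=0$. Since $\lambda_n\to0$, equation \eqref{liou} shows that $f_n\to0$ uniformly on $\partial\Omega_n'$ and locally uniformly in $\overline\DD\setminus(S\cup\{1\})$. The functions $F_n=\sqrt{8/\lambda_n}\,f_n$ satisfy
\[
|F_n'|=e^{u_n/2}(1+|f_n|^2).
\]
Hence $F_n$ and $F_n'$ are bounded on $\partial\Omega_n'$, and $F_n\to F$ locally uniformly in $\overline\DD\setminus(S\cup\{1\})$. The limit is single-valued and holomorphic in $\DD\setminus S$, with $|F'|=e^{u/2}=|\mathcal B|^{-2}$. Thus $F'$ is a unimodular constant times $\mathcal B^{-2}$.

It follows that $\mathcal B^{-2}$ has zero residue at every point of $S=\{a_1,\dots,a_\ell\}$. This means that
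\[
0=\frac{\mathcal B''(a_j)}{2\mathcal B'(a_j)}=\sum_{i\ne j}\frac1{a_j-a_i}+\sum_{i=1}^\ell\frac{\bar a_i}{1-\bar a_ia_j},\qquad j=1,\dots,\ell .
\]
Multiplying by $a_j$ and summing over $j$, we find
\[
\frac{\ell(\ell-1)}2+\sum_{s=1}^\infty\Big|\sum_{j=1}^\ell a_j^s\Big|^2=0 .
\]
So $S=\emptyset$ or $S=\{0\}$; compare \cite{GT}. Then $\mathcal B=1$ or $\mathcal B=z$, which proves the claim.

\medskip

\noindent\textbf{Step 4.} \emph{Conclusion.}

\smallskip

In both cases of Step 3, $F$ maps $\partial\DD$ once around a circle of radius one. Using \eqref{short} and the bounds on $F_n$ and $F_n'$ as in Step 2, we obtain
\[
\frac{I_n}{\lambda_n}=\frac12\int_{\partial\Omega_n'}\frac{\im(\overline{F_n}\,dF_n)}{1+|f_n|^2}\longrightarrow\frac12\int_{\partial\DD}\im(\overline F\,dF)=\pm\pi .
\]
Therefore $0<|I_n|<8\pi$ for large $n$, which contradicts \eqref{quant}.
\end{proof}

\end{document}
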